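\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\E}{E}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The critical value of the Escape model from one drift identity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Escape model on a homogeneous tree of degree $d+1$, a prey spreads to vacant vertices at rate $1$, and a predator spreads to vacant and prey vertices at rate $\lambda>1$. Kordzakhia proved that the critical rate for survival of the prey is $\lambda_c=(2d-1)+\sqrt{(2d-1)^2-1}$. We give a short proof that covers all finite initial configurations and the case $\lambda=\lambda_c$. Each vacant vertex next to the prey receives a weight that depends on its distance from the predator, and we compute the drift of the total weight. Exponential weights give extinction, and the same weights multiplied by one arch of a sine give survival.
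\end{abstract}
\maketitle

\section{Introduction}
The Escape model describes two species on the homogeneous tree $\mathcal{T}$ of degree $d+1$, where $d\ge 2$. A vertex is either {\it vacant} or holds one particle, of type $1$ (prey) or type $2$ (predator). Fix $\lambda>1$. Along each edge, a particle of type $1$ turns a vacant neighbor into type $1$ at rate $1$, and a particle of type $2$ turns a neighbor that is vacant or of type $1$ into type $2$ at rate $\lambda$. No other changes occur.

Write $A(t)$ and $B(t)$ for the sets of vertices of types $1$ and $2$ at time $t$. Both sets are assumed to be finite and non-empty at time zero. Type $1$ {\it survives} if $A(t)\ne\emptyset$ for all $t$, and {\it dies out} otherwise. The initial configuration is {\it non-trivial} if some infinite self-avoiding path starts in $A(0)$ and misses $B(0)$.

\begin{theorem}\label{main}
Let $\lambda_c=(2d-1)+\sqrt{(2d-1)^2-1}$. If $1<\lambda<\lambda_c$, then type $1$ survives with positive probability from every non-trivial finite configuration. If $\lambda\ge\lambda_c$, then type $1$ dies out almost surely from every finite configuration.
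\end{theorem}

For $\lambda\ne\lambda_c$ this is the main theorem of Kordzakhia \cite{K}, who proved it using large deviations and embedded Galton--Watson processes. (The growth profile, also found in \cite{K}, is not considered here.) Later work treats the chase-escape variant, in which type $2$ does not enter vacant vertices. Bordenave \cite{B} settled the critical case, and Kortchemski \cite{Ko} rederived it from the theory of branching random walks. The simplest earlier proof that we know is due to Durrett, Junge and Tang \cite{DJT}. Starting from one particle of each type, they view the gap between the species along a ray as a random walk. They estimate the probability that the prey reaches level $n$ by the reflection principle and the asymptotics of the Catalan numbers. Survival then follows from a monotone comparison with a Galton--Watson process built from long blocks.

The proof below needs no path counting, asymptotic estimates, couplings or branching processes. Both halves of the theorem come from the identity in Proposition \ref{drift} and the basic properties of non-negative supermartingales.

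The ingredients have precedents. The gap is the variable used in \cite{DJT}. Exponentially weighted sums are a standard way to prove extinction on trees; see Pemantle \cite{P} for the contact process and \cite{Ko} for chase-escape. An exponential times a sine appears in the differential equations of \cite{B}, and is the usual weight for branching Brownian motion in a strip \cite{BBS}. Exponentiating a function with positive drift and bounded jumps is a standard Lyapunov function technique \cite{FMM}. Our contribution is to apply these devices directly to the particle system, through a sum over the vacant vertices next to the prey.

\section{Preliminaries.}
\subsection{The tree.}
Choose a vertex $\rho\in B(0)$ as the root; the words parent, child and ancestor refer to this choice. Every vertex other than $\rho$ has $d$ children. Let $D_r$ be the set of vertices within distance $r$ of $\rho$.

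The polynomial $(1+\lambda)^2-4d\lambda$ has roots $\lambda_c$ and $1/\lambda_c$. Hence, for $\lambda>1$,
\begin{equation}\label{critical}
\lambda<\lambda_c \quad\Longleftrightarrow\quad 2\sqrt{d\lambda}>1+\lambda .
\end{equation}

\subsection{The process and its jump chain.}
The process is a Markov chain on pairs $\xi=(A,B)$ of disjoint finite sets. Each transition, or {\it flip}, changes one vertex. There is no explosion, since $|A\cup B|$ grows at rate at most $\lambda(d+1)|A\cup B|$ and each vertex flips at most twice. A neighbor of $B$ joins $B$ at rate at least $\lambda$, so almost surely $B(t)$ eventually contains any given finite set.

Let $\xi_n=(A_n,B_n)$ be the configuration after $n$ flips. For a function $f$ of the configuration, define its {\it drift} by the finite sum
\[
\mathcal{L}f(\xi)=\sum_{\xi'}q(\xi,\xi')\bigl(f(\xi')-f(\xi)\bigr),
\]
where $q(\xi,\xi')$ is the rate of the flip from $\xi$ to $\xi'$. The drift is the mean one-step increment of $f(\xi_n)$ multiplied by the total rate. So $f(\xi_n)$ is a supermartingale if $\mathcal{L}f\le0$ at all configurations that the chain can reach.

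\section{Nested configurations.}
Call a configuration {\it nested} if $\rho\in B$ and both $B$ and $A\cup B$ are connected. Along any ray from the root one then sees first type $2$, then type $1$ (possibly none), and then only vacant vertices. Flips preserve this property, and all configurations in this section are nested.

The {\it front} $F$ is the set of vacant vertices whose parent has type $1$. The {\it gap} $k_y\ge1$ of $y\in F$ is the number of its ancestors of type $1$. Given a function $h\ge0$ on $\{0,1,2,\dots\}$ with $h(0)=0$, put
\[
W=\sum_{y\in F}h(k_y).
\]

\begin{proposition}\label{drift}
We have $\mathcal{L}W=\sum_{y\in F}Gh(k_y)$, where
\[
Gh(k)=d\,h(k+1)+\lambda\,h(k-1)-(1+\lambda)h(k).
\]
\end{proposition}

\begin{proof}
Attach the following two flips to a vertex $y\in F$ with gap $k$.
\begin{enumerate}
\item[(a)] At rate $1$, the vertex $y$ becomes type $1$. It is replaced in $F$ by its $d$ children, each with gap $k+1$. This contributes $d\,h(k+1)-h(k)$ to the change in $W$.
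\item[(b)] At rate $\lambda$, the type $1$ ancestor of $y$ closest to the root becomes type $2$. The gap of $y$ drops by one, or $y$ leaves $F$ if $k=1$. Since $h(0)=0$, in both cases this contributes $h(k-1)-h(k)$.
\end{enumerate}
Under any flip, the change in $W$ is the sum of the contributions of the vertices to which that flip is attached. (A flip from vacant to type $2$ is attached to no vertex and affects neither $F$ nor the gaps.) Multiply by the rates and sum.
\end{proof}

Set $\theta=\sqrt{\lambda/d}$, so that $d\theta=\lambda/\theta=\sqrt{d\lambda}$. If $h(k)=\theta^k\varphi(k)$, then
\begin{equation}\label{G}
Gh(k)=\theta^k\Bigl[\sqrt{d\lambda}\,\bigl(\varphi(k+1)+\varphi(k-1)\bigr)-(1+\lambda)\varphi(k)\Bigr].
\end{equation}
For slowly varying $\varphi$ the bracket is close to $(2\sqrt{d\lambda}-1-\lambda)\varphi(k)$, which explains the threshold \eqref{critical}. We make two choices of $\varphi$.

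\begin{proposition}\label{extinction}
If $\lambda\ge\lambda_c$, then type $1$ dies out almost surely from every nested configuration.
\end{proposition}

\begin{proof}
Take $\varphi(0)=0$ and $\varphi(k)=1$ for $k\ge1$. By \eqref{critical} and \eqref{G} we have $Gh\le0$. Thus $W(\xi_n)$ is a non-negative supermartingale, and it converges almost surely. Since $\lambda\ge\lambda_c\ge d$, we have $\theta\ge1$, so each flip of kind (a) increases $W$ by $(d\theta-1)\theta^k\ge1$. Therefore only finitely many vertices ever have type $1$, and $B(t)$ eventually contains them all.
\end{proof}

\begin{proposition}\label{survival}
If $1<\lambda<\lambda_c$, then type $1$ survives with positive probability from every nested configuration in which $A$ is a single vertex.
\end{proposition}

\begin{proof}
By \eqref{critical}, there is an integer $L\ge3$ such that
\[
\delta=2\sqrt{d\lambda}\,\cos(\pi/L)-(1+\lambda)>0.
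\]
Take $\varphi(k)=\sin(\pi k/L)$ for $0\le k\le L$, and $\varphi(k)=0$ for $k>L$. For $1\le k<L$, the addition formula for the sine and \eqref{G} give $Gh(k)=\delta h(k)>0$. Also $Gh(L)=\lambda h(L-1)>0$, and $Gh(k)=0$ for $k>L$. Let $N$ be the number of $y\in F$ with $k_y\le L$. By Proposition \ref{drift},
\[
\mathcal{L}W\ge cN,\qquad\text{where } c=\min_{1\le k\le L}Gh(k)>0.
\]

If $k_y>L$, both contributions of $y$ in (a) and (b) are zero. This has two consequences. First, the flips that change $W$ have total rate at most $(1+\lambda)N$. Second, only vertices within distance $L$ of the flipping vertex contribute to the change, so no flip changes $W$ by more than the constant $K=d\,|D_L|\max h$.

Choose $\epsilon>0$ with $\epsilon K\le1$ and $\epsilon K^2(1+\lambda)\le c$. Since $e^{-u}-1\le-u+u^2$ for $|u|\le1$,
\[
\mathcal{L}\bigl(e^{-\epsilon W}\bigr)\le e^{-\epsilon W}\bigl(-\epsilon cN+\epsilon^2K^2(1+\lambda)N\bigr)\le0 .
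\]
Hence $e^{-\epsilon W(\xi_n)}$ is a supermartingale. We have $W=0$ whenever $A$ is empty, and $W(\xi_0)=d\,h(1)>0$. Thus, for every $n$,
\[
\Prob[A_n=\emptyset]\le\E e^{-\epsilon W(\xi_n)}\le e^{-\epsilon d\,h(1)}<1.
\]
The events $\{A_n=\emptyset\}$ increase to the event that type $1$ dies out, which therefore has probability less than one.
\end{proof}

\section{The Escape model from a finite configuration.}
\begin{proof}[Proof of Theorem \ref{main}]
Fix $r$ such that $A(0)\cup B(0)\subset D_r$.

Let $1<\lambda<\lambda_c$. Take an infinite self-avoiding path that starts in $A(0)$ and misses $B(0)$, and let $z$ be its first vertex outside $D_r$. Consider the following sequence of flips: type $1$ fills the vacant vertices of the path, in order, up to $z$, and then type $2$ fills $D_r$, one neighbor at a time. The sequence is finite, so with positive probability the process begins with exactly these flips. They lead to the nested configuration $(\{z\},D_r)$, from which type $1$ survives with positive probability by Proposition \ref{survival}.

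Let $\lambda\ge\lambda_c$. The sets $B(t)\cup D_r$ and $A(t)\cup B(t)\cup D_r$ are always connected, because they equal $D_r$ at time zero and change only by gaining an adjacent vertex. So the configuration is nested at the first time that $D_r\subset B(t)$, and this time is almost surely finite. By the strong Markov property and Proposition \ref{extinction}, type $1$ dies out almost surely.
\end{proof}

\end{document}
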